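\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Vc}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\step}{\smallskip\noindent$\bullet$\quad}

\begin{document}

\title[The Klein-Gordon equation with rough non-periodic damping]{Energy decay for the Klein-Gordon equation with rough, non-periodic and highly oscillating damping}
\author{Claude}
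\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Klein-Gordon equation on $\R^d$ with damping $a(\eta x)$, uniformly in $\eta\geq1$. The estimates of Royer, proved for continuous periodic $a$, are obtained without periodicity or continuity. The decay is exponential under a geometric control condition which allows jumps. It is of order $t^{-1/2}$ as soon as $a$ is bounded below on a relatively dense family of balls; at this level of generality only a logarithmic rate was known, even for $\eta=1$. For an arbitrary bounded measurable damping, both results persist with an arbitrarily small loss. The main tool is Jensen's inequality for holomorphic functions, used along the classical rays.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\geq1$, $m>0$ and a non-negative $a\in L^\infty(\R^d)$. For $\eta\geq1$ put $a_\eta(x)=a(\eta x)$, and let $u$ solve
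\begin{equation}\label{KG}
\begin{cases}
\partial_t^2u-\Delta u+mu+a_\eta\partial_tu=0,\quad t\geq0,\\
(u,\partial_tu)|_{t=0}=U_0=(u_0,u_1).
\end{cases}
\end{equation}
We write $U(t)=(u(t),\partial_tu(t))$ and work in $\HH=H^1(\R^d)\times L^2(\R^d)$, with
\[
\nr{(u,v)}_\HH^2=\nr{\nabla u}^2+m\nr u^2+\nr v^2 .
\]
Norms of functions without a subscript are $L^2$ norms. The energy $\nr{U(t)}_\HH^2$ has derivative $-2\nr{\sqrt{a_\eta}\,\partial_tu}^2$, and we look for decay rates which do not depend on $\eta$.

This question was raised by Royer \cite{Royer} for a continuous and periodic $a\neq0$. He proved uniform exponential decay under the geometric control condition and, building on Wunsch \cite{Wunsch}, uniform decay like $t^{-1/2}$ without it. Our purpose is to remove both assumptions on $a$.

For a bounded function $b$, $x\in\R^d$ and a unit vector $\omega$ we set
\[
\jp b_{T,\rho}(x,\omega)=\frac1T\int_0^T\fint_{B(0,\rho)}b(x+t\omega+y)\,dy\,dt,
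\]
where $\fint$ denotes a mean value. For a measurable damping, the geometric control condition reads
\begin{equation}\label{GCC}
\exists T,\alpha>0,\ \forall\rho\in\,]0,1],\qquad\jp a_{T,\rho}\geq\alpha .
\end{equation}
This is the usual condition if $a$ is continuous. Up to the constants, it is the condition which Burq and G\'erard \cite{BG} proved necessary, and conjectured to be sufficient, for exponential decay in the compact setting. We first use a slightly stronger one. Let $a^{[r]}(x)$ be the essential infimum of $a$ on the open ball $B(x,r)$. We ask that
\begin{equation}\label{IGCC}
\exists T,\alpha,\kappa>0,\ \forall\rho\in\,]0,1],\qquad\jp{a^{[\kappa\rho]}}_{T,\rho}\geq\alpha .
\end{equation}

\begin{theorem}\label{th1}
Under \eqref{IGCC} there are $C,\gamma>0$ such that
\[
\nr{U(t)}_\HH\leq Ce^{-\gamma t}\nr{U_0}_\HH
\]
for all $\eta\geq1$, $U_0\in\HH$ and $t\geq0$.
\end{theorem}

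Conditions \eqref{GCC} and \eqref{IGCC} are equivalent in the following two situations.
\begin{enumerate}[(a)]
\item The function $a$ is uniformly continuous, since then $a^{[r]}\to a$ uniformly as $r\to0$. Thus Theorem \ref{th1} contains \cite[Theorem 1.1]{Royer}. For $\eta=1$ this case is due to Burq and Joly \cite{BJ}; see also \cite{GJM}.
\item We have $\alpha_0\1_\Omega\leq a\leq\alpha_1\1_\Omega$ with $\alpha_0>0$, and there is $c>0$ such that $\Omega\cap B(x,\rho)$ contains a ball of radius $c\rho$ for all $x\in\Omega$ and $\rho\leq1$. Indeed, the mean of $a^{[c\rho/4]}$ on $B(x,\rho)$ is then at least $\alpha_0(c/4)^d$ whenever $B(x,\rho/2)$ meets $\Omega$.
\end{enumerate}
Case (b) includes any periodic repetition of finitely many polyhedra or bounded Lipschitz domains. It gives the conjecture of Burq and G\'erard for such dampings on flat tori of every dimension (Remark \ref{rem}). Polygons in dimension two were treated in \cite{BG}, and Rouveyrol \cite{Rouveyrol} treated polyhedra under a stronger geometric condition. Jaye and Sethi \cite{JS} recently proved the conjecture for dampings in $H^{1/2}\cap L^\infty$ on the two-dimensional torus. That class excludes jumps across a curve, and neither result contains the other.

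\medskip

Without geometric control, we replace periodicity by the following assumption, for some $L,r,\alpha>0$:
\begin{equation}\label{balls}
\text{every ball of radius $L$ contains a ball of radius $r$ on which $a\geq\alpha$ a.e.}
\end{equation}

\begin{theorem}\label{th2}
Under \eqref{balls} there is $C>0$ such that
\[
\nr{U(t)}_\HH\leq\frac C{\sqrt{1+t}}\left(\nr{U_0}_\HH+\frac{\nr{\Delta u_0}+\nr{\nabla u_1}}{\eta^2}\right)
\]
for all $\eta\geq1$, $U_0\in H^2\times H^1$ and $t\geq0$.
\end{theorem}

This is the estimate of \cite[Theorem 1.2]{Royer}. The proofs in \cite{Wunsch,Royer} rely on the Floquet-Bloch decomposition, and the rate obtained under \eqref{balls} in \cite{BJ} is logarithmic. Green and Kleinhenz \cite{GK} reached some non-periodic configurations through their comb geometric control condition. They asked whether every uniformly continuous $a$ which is thick, meaning that
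\begin{equation}\label{thick}
\exists L,\alpha>0,\ \forall x\in\R^d,\qquad\fint_{B(x,L)}a\geq\alpha,
\end{equation}
observes the Schr\"odinger equation, and whether a thick damping gives polynomial decay \cite[Questions 1 and 2]{GK}. Remark \ref{rem} answers the first question positively. The next result answers the second one for \eqref{KG}, with no regularity at all.

\begin{theorem}\label{th3}
Assume either that \eqref{GCC} holds and $b>0$, or that \eqref{thick} holds and $0<b<\frac12$. Then there is $C>0$ such that
\[
\nr{U(t)}_\HH\leq\frac C{(1+t)^b}\left(\nr{U_0}_\HH+\frac{\nr{\Delta u_0}+\nr{\nabla u_1}}{\eta}\right)
\]
for all $\eta\geq1$, $U_0\in H^2\times H^1$ and $t\geq0$.
\end{theorem}

Inami and Suzuki \cite{IS} showed that thickness is equivalent to logarithmic decay, so \eqref{thick} cannot be weakened. Under \eqref{GCC}, interpolation gives decay faster than any power of $t$ for data in $H^{1+s}\times H^s$, however small $s>0$ is. Burq and Joly asked whether uniform continuity can be dropped from their theorem on exponential decay. We do not settle this: under \eqref{GCC} alone, our resolvent bound loses an arbitrarily small power of the frequency.

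\medskip

The proofs do not use semiclassical measures. By convexity of the paraboloid, a Schr\"odinger wave restricted to a classical ray has a one-sided spectrum, after a modulation. It therefore extends holomorphically to a half-plane, and its value at an imaginary time is the part of the wave which travels along this ray. Jensen's inequality controls this part, whatever the regularity of the damping.

Jensen's inequality is a classical tool for uncertainty principles \cite{HJ}. For Theorems \ref{th1} and \ref{th2} we combine it with a frequency localization by compactly supported kernels, an idea taken from Green, Jaye and Mitkovski \cite{GJM}. For Theorem \ref{th3} we use an induction on the scale and on the dimension. It is inspired by the method of Bourgain and Guth \cite{BGu} and by the proof of the velocity averaging lemma \cite{GLPS}.

\medskip

Section \ref{sec2} reduces the three theorems to resolvent estimates in $\HH$. Section \ref{sec3} reduces these to observability estimates in $L^2$ for the fixed damping $a$. The latter are proved in Section \ref{sec4}, except for one step needed for measurable dampings, which is the subject of Section \ref{sec5}.

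\section{From the resolvent to the decay of the energy}\label{sec2}

Equation \eqref{KG} means that $\partial_tU=\Ac_\eta U$, where
\[
\Ac_\eta=\begin{pmatrix}0&1\\ \Delta-m&-a_\eta\end{pmatrix}
\]
has domain $H^2\times H^1$. This operator is the sum of a skew-adjoint operator and a bounded dissipative one, so it generates a contraction semigroup on $\HH$.

We need the theorems of Gearhart--Pr\"uss \cite{Gearhart,Pruss} and Borichev--Tomilov \cite{BT} with a parameter, as in \cite[Theorem 2.1]{Royer}. Since our exponents are not always integers, we include a proof along the same lines.

\begin{proposition}\label{semigroup}
Let $G$ generate a contraction semigroup on a Hilbert space. Let $p\geq0$ and $q\geq1$ be integers, and let $\nu\in\,]0,1]$. Assume that $G+i\tau$ is invertible for all $\tau\in\R$, with
\[
\nr{(G+i\tau)^{-1}}\leq c_1(1+\nu|\tau|)^{p/q}.
\]
If $p=0$ then $\nr{e^{tG}}\leq Ce^{-\gamma t}$. If $p\geq1$ then, for $\phi$ in the domain of $G$,
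\[
\nr{e^{tG}\phi}\leq C(1+t)^{-q/p}\big(\nr\phi+\nu\nr{G\phi}\big).
\]
The constants $C,\gamma>0$ depend only on $c_1$, $p$ and $q$.
\end{proposition}

\begin{proof}
We may assume that $t\geq2$. Let $z=t^{-1}+i\tau$, $R=(z-G)^{-1}$, $B=(1-\nu G)^{-1}$ and $w=1+\nu|\tau|$. We have $\nr B\leq1$ and $\nr R\leq t$. The resolvent identity gives $\nr R\leq2c_1w^{p/q}$ and
\[
RB=\frac{R-\nu B}{1-\nu z},\qquad\text{where }|1-\nu z|\geq\frac w3 .
\]
By induction on $j+k$ we get $\nr{R^jB^k}\lesssim\max(1,w^{jp/q-k})$. In particular $\nr{R^qB^p}\lesssim1$. By the Plancherel theorem,
\[
\int_0^\infty e^{-2s/t}s^{2q}\nr{e^{sG}B^p\phi}^2ds\lesssim\int_\R\nr{R^{q+1}B^p\phi}^2d\tau\lesssim\int_\R\nr{R\phi}^2d\tau\lesssim t\nr\phi^2 .
\]
Since $\nr{e^{sG}B^p\phi}$ is non-increasing, it follows that $\nr{e^{tG}B^p}\lesssim t^{-q}$. If $p=0$, the semigroup property turns this into exponential decay.

If $p\geq1$, let $\theta=t^{-q/p}$ and $B_\theta=(1-\theta\nu G)^{-1}$. Then $\nr{\phi-B_\theta^p\phi}\leq p\theta\nu\nr{G\phi}$ and $\nr{(1-\nu G)B_\theta}\leq2/\theta$. Hence
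\[
\nr{e^{tG}B_\theta^p\phi}\lesssim t^{-q}\theta^{1-p}\nr{(1-\nu G)\phi}=\theta\nr{(1-\nu G)\phi},
\]
and the conclusion follows.
\end{proof}

We have $\nr{\Ac_\eta U_0}_\HH\lesssim\nr{U_0}_\HH+\nr{\Delta u_0}+\nr{\nabla u_1}$ uniformly in $\eta$. Taking $\nu=\eta^{-2}$ or $\nu=\eta^{-1}$, we see that Theorems \ref{th1}, \ref{th2} and \ref{th3} follow from the next statement.

\begin{theorem}\label{th-res}
Let $\e>0$. Under each assumption below, $\Ac_\eta+i\tau$ is invertible for all $\eta\geq1$ and $\tau\in\R$, and uniformly in these parameters
\[
\nr{(\Ac_\eta+i\tau)^{-1}}\lesssim
\begin{cases}
1&\text{under \eqref{IGCC}},\\
(1+|\tau|/\eta^2)^2&\text{under \eqref{balls}},\\
(1+|\tau|/\eta)^{\e}&\text{under \eqref{GCC}},\\
(1+|\tau|/\eta)^{2+\e}&\text{under \eqref{thick}}.
\end{cases}
\]
\end{theorem}

\section{The resolvent in the energy space}\label{sec3}

We deduce Theorem \ref{th-res} from estimates in which $\eta$ does not appear. We write $\jp\mu=(1+\mu^2)^{1/2}$.

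\begin{proposition}\label{obs}
The estimate
\begin{equation}\label{O}
\nr u\leq C\jp\mu^\e\Big(\jp\mu^{-j/2}\nr{(\Delta+\mu)u}+\nr{\sqrt a\,u}\Big),\qquad\mu\in\R,\ u\in H^2(\R^d),
\end{equation}
holds with $(j,\e)=(1,0)$ under \eqref{IGCC} and with $(j,\e)=(0,0)$ under \eqref{balls}. For any $\e>0$, it holds with $j=1$ under \eqref{GCC} and with $j=0$ under \eqref{thick}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th-res}, assuming Proposition \ref{obs}]
By complex conjugation we may assume that $\tau\geq0$.

\step Let $\Lambda=(m-\Delta)^{1/2}$ and $\mu=(\tau^2-m)/\eta^2$, so that $\jp\mu^{1/2}\simeq1+\tau/\eta$. After a dilation, \eqref{O} becomes
\begin{equation}\label{Oeta}
\nr w\lesssim\jp\mu^\e\Big(\eta^{-2}\jp\mu^{-j/2}\nr{(\Lambda^2-\tau^2)w}+\nr{\sqrt{a_\eta}\,w}\Big).
\end{equation}

\step Let $U=(u,v)\in H^2\times H^1$ and $(f,g)=(\Ac_\eta+i\tau)U$. We set $X=\nr{(f,g)}_\HH$ and $Y=X+\nr{\sqrt{a_\eta}\,v}$. The functions $w_\pm=v\mp i\Lambda u$ satisfy
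\[
i(\tau\mp\Lambda)w_\pm=g+a_\eta v\mp i\Lambda f,
\]
so $\nr{(\tau\mp\Lambda)w_\pm}\lesssim Y$. For $w=\1_{[\tau-1,\tau+1]}(\Lambda)w_+$ this gives
\[
\nr{w_-}+\nr{w_+-w}\lesssim Y,\qquad\nr{(\Lambda^2-\tau^2)w}\lesssim(1+\tau)Y .
\]
Since $w_++w_-=2v$, we also have $\nr{\sqrt{a_\eta}\,w}\lesssim Y$. Now $2\nr U_\HH^2=\nr{w_+}^2+\nr{w_-}^2$, so \eqref{Oeta} yields
\[
\nr U_\HH\lesssim QY,\qquad Q=\Big(1+\frac\tau\eta\Big)^{2\e}\Big(1+\frac{1+\tau}{\eta^2(1+\tau/\eta)^j}\Big).
\]

\step Taking the real part of $\langle(f,g),U\rangle_\HH$ gives $\nr{\sqrt{a_\eta}\,v}^2\leq X\nr U_\HH$. Therefore $\nr U_\HH\lesssim Q^2X$. In particular $-i\tau$ is not an approximate eigenvalue of $\Ac_\eta$, so it is not a boundary point of the spectrum. As the spectrum lies in the closed left half-plane, $\Ac_\eta+i\tau$ is invertible, with inverse of norm $O(Q^2)$. The second factor of $Q$ is at most $2$ if $j=1$, and at most $2+\tau/\eta^2$ if $j=0$. This gives the four estimates.
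\end{proof}

\section{Estimates for the rescaled operator}\label{sec4}

We prove Proposition \ref{obs} by means of the Schr\"odinger group. Fix a Schwartz function $\vartheta$ on $\R$ with $\nr\vartheta=1$ and $\widehat\vartheta$ supported in $[0,1]$. To $u\in L^2(\R^d)$ we associate
\begin{equation}\label{defF}
F(t,x)=\vartheta(t)\,(e^{-it\Delta/2}u)(x),\qquad\widehat F(\sigma,\xi)=\widehat\vartheta(\sigma-|\xi|^2/2)\,\widehat u(\xi).
\end{equation}

\begin{proposition}\label{schr}
Let $\beta>0$ and $R_0\geq0$, and let $E\subset\R^d$ be a measurable set such that
\begin{equation}\label{dens}
\int_0^1\fint_{B(0,1)}\1_E(x+tv+y)\,dy\,dt\geq\beta\qquad\text{for }x\in\R^d,\ |v|\geq R_0 .
\end{equation}
Assume that $\widehat u$ is supported in $\{|\xi|\geq R_0\}$.
\begin{enumerate}[(i)]
\item For $r>0$ and $E_r=E+B(0,r)$ we have $\nr u\leq C(d,\beta,r)\nr F_{L^2(\R\times E_r)}$.
\item If $\widehat u$ is also supported in $\{|\xi|\leq\lambda\}$, where $\lambda\geq1$, then for $\e>0$ we have $\nr u\leq C(d,\beta,\e)\lambda^\e\nr F_{L^2(\R\times E)}$.
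\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{obs}, assuming Proposition \ref{schr}]
\ 

\step Let $E$ satisfy \eqref{dens}, and assume that $R_0=0$ or $\mu\geq R_0^2+1$. Let $(E',\e)$ be $(E_r,0)$, or $(E,\e)$ with $\e>0$. We claim that for all $u\in H^2$
\begin{equation}\label{stat}
\nr u\lesssim\jp\mu^\e\big(\nr{(\Delta+\mu)u}+\nr u_{L^2(E')}\big).
\end{equation}
The part of $u$ with frequencies in $\{||\xi|^2-\mu|>1\}$ has norm at most $\nr{(\Delta+\mu)u}$. We may thus assume that $R_0^2\leq|\xi|^2\leq|\mu|+1$ on the support of $\widehat u$. Since $\nr{e^{-it\Delta/2}u-e^{it\mu/2}u}\leq|t|\nr{(\Delta+\mu)u}$, we have
\[
\nr F_{L^2(\R\times E')}\leq\nr u_{L^2(E')}+\nr{t\vartheta}\nr{(\Delta+\mu)u},
\]
and \eqref{stat} follows from Proposition \ref{schr}.

\step Consider the case $j=0$. After a fixed dilation, $L=1$. Under \eqref{balls} we take $E=\{a^{[r/2]}\geq\alpha\}$ and $E'=E_{r/2}$. Under \eqref{thick} we take $E=E'=\{a\geq\alpha/2\}$. In both cases \eqref{dens} holds with $R_0=0$, and $a\geq\alpha/2$ a.e.\ on $E'$. So \eqref{stat} gives \eqref{O}.

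\step Consider the case $j=1$. The estimate is obvious for $\mu\leq-1$. For $|\mu|\leq T^2+1$ it follows from the previous step, since \eqref{IGCC} implies \eqref{balls} and \eqref{GCC} implies \eqref{thick}. For larger $\mu$, define $\rho\in\,]0,1]$ by $\rho^4\mu=T^2+1$. Let $b=a^{[\kappa\rho]}$ under \eqref{IGCC}, let $b=a$ under \eqref{GCC}, and set
\[
E=\{x:b(\rho x)\geq\alpha/2\}.
\]
At least half of any segment of length $\geq T$ is covered by disjoint subsegments of length $T$. Hence \eqref{dens} holds with $R_0=T/\rho$ and $\beta=\alpha/(4\nr a_\infty)$. Moreover $\rho^2\mu\geq R_0^2+1$. We apply \eqref{stat} to $u(\rho\,\cdot)$, with $\rho^2\mu$ in place of $\mu$, and with $E'=E_\kappa$ or $E'=E$ respectively. This gives
\[
\nr u\lesssim\jp\mu^\e\big(\rho^2\nr{(\Delta+\mu)u}+\nr{\sqrt a\,u}\big),
\]
and $\rho^2\simeq\mu^{-1/2}$.
\end{proof}

\begin{remark}\label{rem}
A thick and uniformly continuous $a$ satisfies \eqref{balls}. Under \eqref{balls}, Proposition \ref{schr}(i) applies with $R_0=0$, and the contribution of large $|t|$ can be absorbed in the left-hand side. Thus for some $T_0>0$
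\[
\nr u^2\lesssim\int_0^{T_0}\nr{\sqrt a\,e^{it\Delta}u}^2dt,\qquad u\in L^2(\R^d),
\]
which answers \cite[Question 1]{GK}.

If $a$ is periodic, \eqref{O} passes to the torus: apply it to $\chi(x/N)u(x)$ with $u$ periodic and $\chi\in C_0^\infty$, and let $N\to\infty$. By \cite[Proposition A.5]{BG}, the validity of \eqref{O} on the torus for large $\mu$, with $(j,\e)=(1,0)$, is equivalent to uniform stabilization. This proves the assertion made after Theorem \ref{th1}.
\end{remark}

We now introduce the main tool, in any dimension $n\geq0$. Points of $\R^{1+n}$ are written $z=(t,x)$, with dual variables $(\sigma,\xi)$. Let $\Pc_n$ be the space of $F\in L^2(\R^{1+n})$ with $\widehat F$ supported in $\{\sigma\geq|\xi|^2/2\}$. For $v\in\R^n$, the Fourier multiplier
\[
L_v=\sigma-v\cdot\xi+\tfrac12|v|^2=\big(\sigma-\tfrac12|\xi|^2\big)+\tfrac12|\xi-v|^2
\]
is non-negative on $\Pc_n$. For a bounded real function $\f$ on $\R^{1+n}$ and $s>0$ we set
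\[
I(\f,F)=\int_{\R^{1+n}}e^\f|F|^2,\qquad P_{v,s}\f(t,x)=\int_\R\f(t+h,x-hv)\,p_s(h)\,dh,
\]
where $p_s(h)=s/(\pi(s^2+h^2))$ is the Poisson kernel.

\begin{lemma}\label{jensen}
For $F\in\Pc_n$ we have $I(P_{v,s}\f,e^{-sL_v}F)\leq I(\f,F)$.
\end{lemma}

\begin{proof}
By density we may assume that $\widehat F$ has compact support. Fix $z=(t,x)$. The function $f(\zeta)=(e^{i\zeta L_v}F)(z)$ is entire, and bounded for $\operatorname{Im}\zeta\geq0$. It therefore satisfies Jensen's inequality \cite[Chapter II, \S4]{Garnett}:
\[
\log|f(is)|^2\leq\int_\R\log|f(h)|^2\,p_s(h)\,dh .
\]
For real $h$ we have $|f(h)|=|F(t+h,x-hv)|$. We add $P_{v,s}\f(z)$ to both sides and use the convexity of the exponential to get
\[
e^{P_{v,s}\f(z)}\,|e^{-sL_v}F(z)|^2\leq P_{v,s}\big(e^\f|F|^2\big)(z).
\]
It remains to integrate in $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{schr}(i)]
The function $F$ of \eqref{defF} belongs to $\Pc_d$, and $\nr F=\nr u$.

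\step Let $\chi\in C_0^\infty(B(0,r))$ be even and non-negative, with $\nr{\widehat\chi}=1$. Let $F^v=\widehat\chi(D_x-v)F\in\Pc_d$, where $D_x=-i\nabla_x$. The Plancherel theorem in the variable $v$ gives
\begin{equation}\label{planch}
\int_{\R^d}|F^v(t,x)|^2dv=(2\pi)^d\int_{\R^d}|\chi(y)|^2|F(t,x-y)|^2dy .
\end{equation}
Here $(2\pi)^d|\chi|^2$ is a probability density supported in $B(0,r)$. So for $K>0$
\begin{equation}\label{upper}
\int_{\R^d}I(K\1_{\R\times E},F^v)\,dv\leq\nr u^2+e^K\nr F^2_{L^2(\R\times E_r)} .
\end{equation}

\step Let $s\geq1$, $|v|\geq R_0$ and $\delta=\beta/(16\pi)$. We set $G_v=e^{-sL_v}F^v$ and $b_v=P_{v,s}\1_{\R\times E}$. The function $b_v$ depends only on $x$ and takes values in $[0,1]$. Since $p_s\geq1/(2\pi s)$ on $[-s,s]$, \eqref{dens} shows that its mean on any unit ball is at least $8\delta$. For $|y|\leq1$ we have $\nr{e^{iv\cdot y}G_v(\cdot,\cdot-y)-G_v}\leq\nr{(D_x-v)G_v}$. Hence
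\[
8\delta\nr{G_v}^2\leq\fint_{B(0,1)}\int b_v(x)|G_v(t,x-y)|^2\,dz\,dy\leq2\int b_v|G_v|^2+2\nr{(D_x-v)G_v}^2 .
\]
Now $b_v\leq\delta+e^{-K\delta}e^{Kb_v}$, so Lemma \ref{jensen} gives
\begin{equation}\label{onev}
3\delta\nr{G_v}^2\leq\nr{(D_x-v)G_v}^2+e^{-K\delta}I(K\1_{\R\times E},F^v).
\end{equation}

\step Let $c_s=\frac1{2\pi}\int e^{-2s\sigma}|\widehat\vartheta(\sigma)|^2d\sigma$ and $J_k=c_s\int|w|^k|\widehat\chi(w)|^2e^{-s|w|^2}dw$. If $|\xi|\geq R_0$, then $|v|\geq R_0$ on a half-space whose boundary contains $\xi$. By \eqref{defF} we obtain
\[
\int_{|v|\geq R_0}\nr{G_v}^2dv\geq\tfrac12J_0\nr u^2,\qquad\int_{|v|\geq R_0}\nr{(D_x-v)G_v}^2dv\leq J_2\nr u^2 .
\]
Since $\widehat\chi(0)\neq0$, we have $J_2/J_0\to0$ as $s\to\infty$. We fix $s$ such that $J_2\leq\delta J_0/2$. Integrating \eqref{onev} and using \eqref{upper}, we get
\[
\delta J_0\nr u^2\leq e^{-K\delta}\big(\nr u^2+e^K\nr F_{L^2(\R\times E_r)}^2\big).
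\]
We conclude by choosing $K$ such that $e^{-K\delta}\leq\delta J_0/2$.
\end{proof}

Theorems \ref{th1} and \ref{th2} are now proved.

\section{Estimates for a measurable damping}\label{sec5}

It remains to prove Proposition \ref{schr}(ii). We can no longer enlarge $E$, and summing Lemma \ref{jensen} over the velocities loses a power of the frequency. We show that this power can be made arbitrarily small.

Let $e_1,\dots,e_n$ be the canonical basis of $\R^n$. For $v\in\R^n$ and $\rho>0$, a wave $F\in\Pc_n$ and a bounded real weight $\f$, we set
\[
F_{v,\rho}=e^{-\rho^2L_v}F,\qquad\f_{v,\rho}=\prod_{e\in\{0,\pm e_1,\dots,\pm e_n\}}P_{v+e/\rho,\ \rho^2/(2n+1)}\ \f .
\]
The first meaning of the subscript applies to capital Latin letters, the second to Greek letters. Since $\sum_eL_{v+e/\rho}=(2n+1)L_v+n/\rho^2$, applying Lemma \ref{jensen} $2n+1$ times gives
\begin{equation}\label{J}
I(\f_{v,\rho},F_{v,\rho})\leq3I(\f,F).
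\end{equation}

We can write
\[
\f_{v,\rho}(z)=\int_{\R^{1+n}}\f(z-A_{v,\rho}y)\Phi(y)\,dy,\qquad A_{v,\rho}(t,x)=(\rho^2t,\rho x-\rho^2tv),
\]
for a fixed probability density $\Phi$. The factors $e=0,e_1,\dots,e_n$ contribute a product of Poisson kernels in independent directions. Therefore $\Phi$ is continuous and positive, and
\begin{equation}\label{Phi}
\nr{\Phi(\cdot+y)-\Phi}_{L^1}\lesssim|y|,\qquad\int_{|y|>s}\Phi\lesssim\frac1s .
\end{equation}
Since $P_{v,s}$ has symbol $e^{-s|\sigma-v\cdot\xi|}$, the symbol of $\f\mapsto\f_{v,\rho}$ is bounded, for some $c>0$, by
\begin{equation}\label{symbol}
\exp\big(-c\rho^2|\sigma-v\cdot\xi|-c\rho|\xi|\big).
\end{equation}

\begin{theorem}\label{weighted}
For all $n\geq0$ and $\gamma>0$, the following statement $S(n,\gamma)$ holds. For every $A>0$ there is $C>0$ such that
\[
R^n\int_{|v|\leq1}I(\f_{v,R},F_{v,R})\,dv\leq CR^\gamma I(\f,F)
\]
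for all $R\geq2$, $F\in\Pc_n$ and real $\f$ with $\nr\f_\infty\leq A\log R$.
\end{theorem}

For $n=0$, integration in $v$ means evaluation at the only point. The substitution $F=e^{i(v_0\cdot x+t|v_0|^2/2)}\widetilde F\circ A_{v_0,\rho}^{-1}$ preserves $\Pc_n$ and turns $\rho^2L_{v_0+w/\rho}$ into $L_w$. Moreover $A_{v_0,\rho}A_{w,R}=A_{v_0+w/\rho,\rho R}$. Thus $S(n,\gamma)$ implies, for all $v_0\in\R^n$ and $\rho>0$,
\begin{equation}\label{rescaled}
(\rho R)^n\int_{|v-v_0|\leq1/\rho}I(\f_{v,\rho R},F_{v,\rho R})\,dv\leq CR^\gamma I(\f,F).
\end{equation}
In particular, the unit ball in $S(n,\gamma)$ can be replaced by any ball of bounded radius.

\begin{proof}[Proof of Proposition \ref{schr}(ii), assuming Theorem \ref{weighted}]
We may assume that $\lambda$ is large. Let $\f=2\e\log\lambda\cdot\1_{\R\times E}$. Since $\Phi$ is bounded below on compact sets, \eqref{dens} gives $\f_{v,1}\geq2c\beta\e\log\lambda$ for $|v|\geq R_0$, with $c=c(d)>0$. As in the proof of (i), we have $\int_{R_0\leq|v|\leq2\lambda}\nr{F_{v,1}}^2dv\gtrsim\nr u^2$. We use \eqref{rescaled} with $v_0=0$, $R=1/\rho=2\lambda$ and $\gamma=c\beta\e$ to get
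\[
\lambda^{2c\beta\e}\nr u^2\lesssim\lambda^{c\beta\e}\big(\nr u^2+\lambda^{2\e}\nr F^2_{L^2(\R\times E)}\big).
\]
For large $\lambda$ the first term on the right is absorbed.
\end{proof}

By \eqref{J}, $S(n,\gamma)$ holds for $\gamma\geq n$. This proves Theorem \ref{weighted} for $n=0$. From now on we fix $n\geq1$ and $\gamma\in\,]0,n]$. We assume $S(n,\gamma)$, and $S(n-1,\gamma')$ for all $\gamma'>0$. We will prove
\begin{equation}\label{goal}
S\Big(n,\ \gamma-\frac{\gamma^2}{8(7n+3)}\Big).
\end{equation}
Starting from $\gamma=n$, the successive exponents decrease to $0$, so Theorem \ref{weighted} will follow by induction on $n$.

The idea is as follows. Where the averaged weight is almost constant in $x$, \eqref{planch} allows us to refine the frequency localization at almost no cost. The velocities for which this fails lie close to a few hyperplanes, and for those we use the lower-dimensional statement.

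We fix $A$, and by \eqref{J} we may assume that $R$ is large. We set
\[
r=R^{1/4},\quad M=r^{\gamma/(7n+3)},\quad r_0=r/M^4,\quad r_1=rM,\quad\ell=r^3 .
\]
Note that $M\leq r^{1/7}$ and that $M$ is a positive power of $R$. Implicit constants may depend on $n$, $\gamma$ and $A$. A \emph{weight} is now a real function which is $O(\log R)$ in $L^\infty$. We write $\Neg$ for any quantity which is $O(R^{-k}\nr F^2)$ for every $k$. Such a quantity is also $O(R^{-k}I(\psi,F))$ for every $k$ and every weight $\psi$.

\begin{lemma}\label{scale}
Let $\psi$ be a weight, $\rho'\geq M\rho$ and $|v-w|\leq2/\rho$. Then
\begin{equation}\label{slow}
|\psi_{w,\rho'}(z+A_{v,\rho}y)-\psi_{w,\rho'}(z)|\lesssim1\qquad\text{for }|y|\leq M^{1/2},
\end{equation}
and
\begin{equation}\label{compose}
I(\psi_{w,\rho'},F_{w,\rho'})\lesssim I\big(\psi_{w,\rho'},(F_{v,\rho})_{w,\rho'}\big)+\Neg .
\end{equation}
\end{lemma}

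\begin{proof}
We have $\Vert A_{w,\rho'}^{-1}A_{v,\rho}\Vert\lesssim1/M$. By \eqref{Phi}, the left-hand side of \eqref{slow} is therefore $O(M^{-1/2}\log R)$.

Let $\chi\in C_0^\infty(\R^{1+n},[0,1])$ be equal to $1$ on $B(0,10)$, and let $\mathcal T$ be the multiplier $e^{\rho^2L_v}\chi(\rho^2L_v,\rho(\xi-v))$. If $\sigma\geq|\xi|^2/2$ and $\rho^2L_w\leq1$, then $\rho|\xi-v|\leq4$ and $0\leq\rho^2L_v\leq9$, so the cut-off equals $1$. With $G=(F_{v,\rho})_{w,\rho'}$, it follows that
\[
\nr{F_{w,\rho'}-\mathcal TG}\leq e^{-M^2}\nr F .
\]
On the other hand $|\mathcal TG(z)|\leq\int|k(y)|\,|G(z-A_{v,\rho}y)|\,dy$ for a fixed Schwartz function $k$. We apply Minkowski's inequality in $L^2(e^{\psi_{w,\rho'}}dz)$. For $|y|\leq M^{1/2}$ we use \eqref{slow}, and the other values of $y$ contribute $\Neg$.
\end{proof}

For an affine hyperplane $H\subset\R^n$, let $H^+$ be the set of $w\in B(0,2)$ at distance at most $1/r_0$ from $H$.

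\begin{lemma}\label{narrow}
For every hyperplane $H$ and every weight $\psi$,
\[
r_1^n\int_{H^+}I(\psi_{w,r_1},F_{w,r_1})\,dw\lesssim M^{5n+1}I(\psi,F).
\]
\end{lemma}

\begin{proof}
Suppose first that $H=\{v_n=0\}$. For a.e.\ $x_n$ the slice $F(\cdot,x_n)$ belongs to $\Pc_{n-1}$, and for $v\in H$ the multiplier $L_v$ does not involve $\xi_n$. We apply $S(n-1,\gamma/(7n+3))$ on each slice and integrate in $x_n$. This gives
\begin{equation}\label{slice}
r_0^{n-1}\int_{H\cap B(0,4)}I(\psi^H_v,F_{v,r_0})\,dv\lesssim MI(\psi,F),
\end{equation}
where $\psi^H_v(z)=\int\psi(z-A_{v,r_0}y)\,d\Phi^H(y)$ and $\Phi^H$ is a probability measure with the tail bound of \eqref{Phi}. A rotation and the substitution used for \eqref{rescaled}, with $\rho=1$, extend \eqref{slice} to every $H$.

Let $w\in H^+$ and $v\in H$ with $|v-w|\leq2/r_0$. By \eqref{slow} and the tail bound, $(\psi_v^H)_{w,r_1}=\psi_{w,r_1}+O(1)$. Then \eqref{compose} and \eqref{J} give
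\[
I(\psi_{w,r_1},F_{w,r_1})\lesssim I(\psi_v^H,F_{v,r_0})+\Neg .
\]
For fixed $w$, these $v$ fill a subset of $H$ of measure $\gtrsim r_0^{1-n}$. For fixed $v$, these $w$ fill a set of volume $\lesssim r_0^{-n}$. We average in $v$, integrate in $w$ and use \eqref{slice}. The result follows since $(r_1/r_0)^n=M^{5n}$.
\end{proof}

Now let $\f$ and $F$ be as in Theorem \ref{weighted}, and let $I_0=I(\f,F)$. We cover $B(0,2)\subset\R^n$ by $O(r^n)$ disjoint cubic \emph{cells} of diameter $1/r$, contained in $B(0,3)$. In each cell we choose a point $v$ where $I(\f_{v,r},F_{v,r})$ does not exceed its mean on the cell. By $S(n,\gamma)$, the set $\Vc$ of these points satisfies
\begin{equation}\label{first}
\sum_{v\in\Vc}I(\f_{v,r},F_{v,r})\lesssim r^\gamma I_0 .
\end{equation}

We also tile $\R^{1+n}$ by \emph{cubes} $Q$ of side $\ell$, and denote by $3Q$ the concentric cube of side $3\ell$. For $|v|\leq3$ and $1\leq\rho\leq r_1$, \eqref{Phi} shows that
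\begin{equation}\label{tail}
\text{the kernel of $\psi\mapsto\psi_{v,\rho}$ has mass $O(r_1^2/s)$ outside $B(0,s)$.}
\end{equation}
Note that $r_1^2/\ell\leq r^{-5/7}$. For $v\in\Vc$ let
\[
o_v(t,x)=\sup_{|y|\leq r_1}|\f_{v,r}(t,x+y)-\f_{v,r}(t,x)| .
\]
We say that $v$ is \emph{bad} for $Q$ if $\fint_Qo_v>1$.

\begin{lemma}\label{bad}
There is a family $\mathcal F$ of $O(r^n)$ hyperplanes with the following property. For each cube $Q$ there is $\mathcal F_Q\subset\mathcal F$, of cardinality $O(M^{2n+2})$, such that if $v\in\Vc$ is bad for $Q$, then every $w\in B(0,2)$ in the cell of $v$ belongs to $H^+$ for some $H\in\mathcal F_Q$.
\end{lemma}

\begin{proof}
Let $\psi=\f\1_{3Q}$ and $d\nu=|Q|^{-1}|\widehat\psi|^2d\sigma\,d\xi$. The total mass of $\nu$ is $O(\log^2R)$. By \eqref{tail}, we have $|\f_{v,r}-\psi_{v,r}|\leq1/4$ within distance $r_1$ of $Q$. The Sobolev and Poincar\'e inequalities on a ball of $\R^n$ give
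\[
\sup_{|y|\leq r_1}|f(x+y)-f(x)|^2\lesssim\sum_{k=1}^nr_1^{2k}\fint_{B(x,r_1)}|\nabla^kf|^2 .
\]
We apply this to $\psi_{v,r}(t,\cdot)$, integrate in $(t,x)$ and use \eqref{symbol}. If $v$ is bad for $Q$, we obtain
\[
1\lesssim\int\sum_{k=1}^n(Mr|\xi|)^{2k}\,e^{-2cr^2|\sigma-v\cdot\xi|-2cr|\xi|}\,d\nu .
\]
The integrand is $O(M^{2n})$ everywhere. It is $O(M^{-2})$ outside
\[
S_v=\big\{(\sigma,\xi):r|\xi|\geq M^{-2},\ r^2|\sigma-v\cdot\xi|\leq M\big\}.
\]
Hence $\nu(S_v)\gtrsim M^{-2n}$, and for large $R$ the set $S_v$ carries at least a fraction $M^{-2n-1}$ of the mass of $\nu$.

Draw $\lceil M^{2n+2}\rceil$ independent points according to the normalized measure $\nu$. For a given bad $v$, they all miss $S_v$ with probability at most $e^{-M}$. Since $\#\Vc\lesssim r^n$, some draw meets $S_v$ for every bad $v$. If $(\sigma,\xi)\in S_v$, then $v$ is within $M^3/r$ of the hyperplane $\{v':v'\cdot\xi=\sigma\}$.

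Finally, discretizing the unit normal and the distance to the origin gives a fixed family $\mathcal F$ of $O(r^n)$ hyperplanes such that any hyperplane meeting $B(0,4)$ can be replaced by one of them, at the cost of changing the distance to each point of $B(0,3)$ by at most $1/r$. Since $(M^3+2)/r\leq1/r_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
For $w\in B(0,2)$, let $v(w)$ be the point of $\Vc$ in the cell of $w$. Let $Z_w$ be the union of the cubes for which $v(w)$ is bad.

\step We first estimate the contribution of $Z_w$. For $H\in\mathcal F$, let $Z_H$ be the union of the cubes $Q$ such that $H\in\mathcal F_Q$, and let $Z_H^*$ be the union of the corresponding $3Q$. Let $\psi=\f$ on $Z_H^*$ and $\psi=\f-n\log r$ elsewhere. By \eqref{tail}, $\psi_{w,r_1}\geq\f_{w,r_1}-1$ on $Z_H$. So Lemma \ref{narrow} gives
\[
r_1^n\int_{H^+}\int_{Z_H}e^{\f_{w,r_1}}|F_{w,r_1}|^2\,dz\,dw\lesssim M^{5n+1}\int\big(\1_{Z_H^*}+r^{-n}\big)e^\f|F|^2 .
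\]
By Lemma \ref{bad}, we have $\sum_H(\1_{Z_H^*}+r^{-n})\lesssim M^{2n+2}$, and every pair $(w,z)$ with $z\in Z_w$ lies in some $H^+\times Z_H$. Summing over $H$, we get
\begin{equation}\label{badpart}
r_1^n\int_{B(0,2)}\int_{Z_w}e^{\f_{w,r_1}}|F_{w,r_1}|^2\,dz\,dw\lesssim M^{7n+3}I_0=r^\gamma I_0 .
\end{equation}

\step Now let $v\in\Vc$, $G=F_{v,r}$ and $\psi^v=\f_{v,r}-o_v$. By the definition of $o_v$,
\begin{equation}\label{erode}
\psi^v(t,x+y)\leq\f_{v,r}(t,x)\qquad\text{for }|y|\leq r_1 .
\end{equation}
Let $N=M^{\gamma/(2n)}$, and let $\chi$ be a Schwartz function on $\R^n$ with $\widehat\chi=1$ on the unit ball. We set $G^w=\widehat\chi(r_1(D_x-w)/N)G\in\Pc_n$. Then $\nr{(G-G^w)_{w,r_1}}\lesssim e^{-N^2/2}\nr F$. For $w$ in the cell of $v$, \eqref{compose} and \eqref{J} therefore give
\[
I(\psi^v_{w,r_1},F_{w,r_1})\lesssim I(\psi^v,G^w)+\Neg .
\]
As in \eqref{planch},
\[
r_1^n\int_{\R^n}|G^w(t,x)|^2dw=(2\pi N)^n\int_{\R^n}|\chi(y)|^2\,|G(t,x-r_1y/N)|^2dy .
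\]
We multiply by $e^{\psi^v}$ and integrate. For $|y|\leq N$ we use \eqref{erode}, and the other values of $y$ contribute $\Neg$. Summing over $v$ with \eqref{first}, we obtain
\begin{equation}\label{goodpart}
r_1^n\int_{B(0,2)}I\big(\psi^{v(w)}_{w,r_1},F_{w,r_1}\big)\,dw\lesssim M^{\gamma/2}r^\gamma I_0 .
\end{equation}

\step Let $\phi^w$ be the weight equal to $\f_{w,r_1}$ on $Z_w$ and to $\psi^{v(w)}_{w,r_1}$ elsewhere. By \eqref{badpart} and \eqref{goodpart},
\begin{equation}\label{middle}
r_1^n\int_{B(0,2)}I(\phi^w,F_{w,r_1})\,dw\lesssim M^{\gamma/2}r^\gamma I_0=M^{-\gamma/2}r_1^\gamma I_0 .
\end{equation}
By \eqref{tail} with $s=r_1\ell^{1/2}$, each convolution used in the definition of $\phi^w$ changes the mean of a weight on a cube by $O(r_1\ell^{-1/2}\log R)=O(1)$. On the cubes outside $Z_w$, the mean of $o_{v(w)}$ lies in $[0,1]$. Therefore
\[
\fint_Q\phi^w=\fint_Q\f+O(1)\qquad\text{for every cube }Q .
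\]
For $|w'|\leq1$ we have $\Vert A_{w',R}^{-1}\Vert\lesssim1/R$. By \eqref{Phi}, replacing any translate of the kernel of $\psi\mapsto\psi_{w',R}$ by its mean on each cube produces an $L^1$ error $O(\ell/R)=O(R^{-1/4})$. It follows that
\begin{equation}\label{same}
\phi^w_{w',R}=\f_{w',R}+O(1).
\end{equation}

\step For $|w'|\leq1$ and $|w-w'|\leq1/r_1$, \eqref{compose} and \eqref{same} give
\[
I(\f_{w',R},F_{w',R})\lesssim I\big(\phi^w_{w',R},(F_{w,r_1})_{w',R}\big)+\Neg .
\]
We average in $w$ and integrate in $w'$. For fixed $w$ we apply \eqref{rescaled} to $\phi^w$ and $F_{w,r_1}$, with $v_0=w$, $\rho=r_1$ and $R/r_1$ in place of $R$. Together with \eqref{middle} this yields
\begin{align*}
R^n\int_{|w'|\leq1}I(\f_{w',R},F_{w',R})\,dw'
&\lesssim\Big(\frac R{r_1}\Big)^\gamma r_1^n\int_{B(0,2)}I(\phi^w,F_{w,r_1})\,dw+\Neg\\
&\lesssim R^\gamma M^{-\gamma/2}I_0 .
\end{align*}
Since $M^{\gamma/2}=R^{\gamma^2/(8(7n+3))}$, this is \eqref{goal}.
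\end{proof}

This completes the proof of Theorem \ref{weighted}, and hence of Theorem \ref{th3}.

\begin{thebibliography}{99}

\bibitem{BT} A. Borichev and Y. Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. 347 (2010), 455--478.

\bibitem{BGu} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{BG} N. Burq and P. G\'erard, \emph{Stabilization of wave equations on the torus with rough dampings}, Pure Appl. Anal. 2 (2020); arXiv:1801.00983.

\bibitem{BJ} N. Burq and R. Joly, \emph{Exponential decay for the damped wave equation in unbounded domains}, Commun. Contemp. Math. 18 (2016).

\bibitem{Garnett} J. Garnett, \emph{Bounded analytic functions}, Springer, 2007.

\bibitem{Gearhart} L. Gearhart, \emph{Spectral theory for contraction semigroups on Hilbert space}, Trans. Amer. Math. Soc. 236 (1978), 385--394.

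\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{GJM} W. Green, B. Jaye and M. Mitkovski, \emph{Uncertainty principles associated to sets satisfying the geometric control condition}, J. Geom. Anal. 32 (2022); arXiv:1912.05077.

\bibitem{GK} W. Green and P. Kleinhenz, \emph{Observability of Schr\"odinger equations in Euclidean space}, arXiv:2604.11695.

\bibitem{HJ} V. Havin and B. J\"oricke, \emph{The uncertainty principle in harmonic analysis}, Springer, 1994.

\bibitem{IS} K. Inami and S. Suzuki, \emph{Equivalence between the energy decay of fractional damped Klein-Gordon equations and geometric conditions for damping coefficients}, arXiv:2212.01029.

\bibitem{JS} B. Jaye and R. Sethi, \emph{Quantitative uniqueness and rough damping on $\mathbb T^2$}, arXiv:2608.27544.

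\bibitem{Pruss} J. Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. 284 (1984), 847--857.

\bibitem{Rouveyrol} M. Rouveyrol, \emph{Stabilization of the wave equation on larger-dimension tori with rough dampings}, arXiv:2303.03733.

\bibitem{Royer} J. Royer, \emph{Energy decay for the Klein-Gordon equation with highly oscillating damping}, Ann. H. Lebesgue 1 (2018); arXiv:1709.04197.

\bibitem{Wunsch} J. Wunsch, \emph{Periodic damping gives polynomial energy decay}, Math. Res. Lett. 24 (2017); arXiv:1511.06144.

\end{thebibliography}

\end{document}
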